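\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\begin{document}
\title{A Non-Abelian Generalization of Artin's Conjecture for Units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Let $K$ be a totally real Galois number field with group $G$. We study the split primes $p$ for which the image of $\mO_K^\times$ in $(\mO_K/p\mO_K)^\times$ has the least possible index $(p-1)/2$. For multiquadratic $K$, Stadnik showed under GRH that they have positive density exactly when $K$ has a unit of norm $-1$, and conjectured the same for every $G$. We prove this criterion, for lower density and without GRH, for all $2$-groups with character degrees at most $2$. We disprove it in general and give a corrected criterion. We prove the latter for abelian fields under GRH and, for upper density, for all fields disjoint from one exceptional field depending only on the degree.
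\end{abstract}

\section{Introduction}
Artin's conjecture predicts that an integer which is neither $-1$ nor a square generates $\F_p^\times$ for a positive proportion of primes $p$. Hooley \cite{Ho} deduced it from the generalized Riemann hypothesis (GRH), and the infinitude of such primes has recently been proved without it \cite{O2}. Hooley's method was carried over to number fields by Lenstra \cite{Le}, and to units of real quadratic fields by Chen, Kitaoka and Yu \cite{CKY} and by Roskam \cite{Ro}. Here we are concerned with the following question.

\medskip
\textit{When do the units of a totally real field have the largest possible image modulo a positive proportion of the split primes?}
\medskip

Let $K\ne\Q$ be totally real of degree $n$, with unit group $U=\mO_K^\times$, normal closure $E$, and $G=\Gal(E/\Q)$. Let $p$ be an odd prime that splits completely in $K$. Units have norm $\pm1$, so the image of $U$ in $(\mO_K/p\mO_K)^\times$ has index $i(p)\,(p-1)/2$ for an integer $i(p)$. We say that $K$ has \textit{minimal index mod $p$} if $i(p)=1$, and we write $\cS_K$ for the set of these primes.

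Stadnik \cite{St} treated multiquadratic fields in which $2$ has ramification index at most $2$. Under GRH she computed the density of $\cS_K$ and showed that it is positive if and only if $K$ has a unit of norm $-1$. She conjectured that her theorem extends to all totally real Galois fields. Earlier, Kitaoka \cite{Ki} had shown that the conjectural density is positive for cyclic cubic fields. We have found no result in the literature showing that $\cS_K$ is infinite for a field that is not multiquadratic. Our main theorem is the following.

\medskip
\noindent\textbf{Theorem \ref{main}} \textit{Suppose that every irreducible character of $G$ has degree at most $2$.
\begin{enumerate}
\item[(a)] The split primes for which $i(p)$ divides $2^{n-1}$ have positive lower density.
\item[(b)] If $G$ is a $2$-group, then $\cS_K$ has positive lower density if and only if $K$ has units of all signatures. When $K$ is Galois, this holds if and only if $K$ has a unit of norm $-1$.
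\end{enumerate}}

The hypothesis holds whenever $G$ has an abelian subgroup of index at most $2$. Thus (b) covers the abelian, dihedral, semidihedral and generalized quaternion $2$-groups, and hence every totally real Galois field of degree $8$. Part (a) covers every totally real cubic field. No condition on ramification is imposed.

As an example, $\Q(\sqrt{145})$ has a unit of norm $-1$ and a cyclic class group of order $4$. Its narrow $2$-class field tower therefore stops at its Hilbert class field $K$, a totally real dihedral field of degree $8$. So $K$ has odd narrow class number, hence units of all signatures, and $\cS_K$ has positive lower density.

For general groups a unit of norm $-1$ is not enough, and Stadnik's conjecture is false.

\medskip
\noindent\textbf{Theorem \ref{counter}} \textit{The cyclic sextic field $K=\Q(\sqrt{13},\cos(2\pi/7))$ has a unit of norm $-1$, but $\cS_K$ is empty. There are infinitely many such sextic fields.}
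\medskip

For Galois $K$ we show that $\cS_K$ is empty unless $U/U^2\cong\F_2[G]$ as a $G$-module. We conjecture that this condition is also sufficient for positive density, and we prove two further results in that direction.

\medskip
\noindent\textbf{Theorem \ref{abelian}} \textit{Assume GRH. If $K$ is abelian, then $\cS_K$ has positive lower density if and only if $U/U^2\cong\F_2[G]$.}

\medskip
\noindent\textbf{Theorem \ref{generic}} \textit{For each $n$ there is a number field $\Omega_n$ such that $\cS_K$ has positive upper density whenever $K$ has degree $n$, $[E\cap\Omega_n:\Q]\le2$, and one of the following holds: $K$ has units of all signatures; $K$ is Galois and $U/U^2\cong\F_2[G]$; or $n$ is odd and $G=S_n$.}
\medskip

In particular, for each odd $n$, all but finitely many totally real fields of degree $n$ with group $S_n$ have minimal index modulo infinitely many split primes.

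\medskip
\textbf{Relationship to Artin-type problems.} For each prime $l\mid p-1$ one must show that a determinant of discrete logarithms is nonzero modulo $l$. The Chebotarev theorem does this for $l$ up to a small power of $p$. For larger $l$, Hooley and Stadnik use the fact that a fixed number rarely has small order modulo $p$. In other fields the offending unit varies with $l$, and this argument is not available. We avoid large $l$ by producing many split primes for which $p-1$ has only small prime factors (Theorem \ref{smooth}).

For the set of all primes, such a result was proved by OpenAI \cite{O3}; see also \cite{X1} for an adaptation of that circle of methods. We need it in non-abelian Chebotarev classes, which requires a bilinear estimate for more general coefficients than \cite[Theorem 3.1]{O3}. We prove this estimate in full. The marked divisors, the determinant equation, the padding, the removal of thin lattices and the use of high moments all come from \cite{O3}, which in turn builds on \cite{HR}. What is new in our proof is that only one long prime is treated as random. The matrix Chernoff inequality can then replace the combinatorial analysis of the moments.

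In place of GRH we use the zero-free half-plane established in the recent preprints \cite{O1,CT,Liu}, quoted as Theorem \ref{zerofree}. That statement follows from GRH, so all our results hold in any case under Stadnik's hypothesis. Proofs of GRH itself have just been announced (see \cite{X2}). We keep it as an explicit assumption in the one theorem that needs it.

\medskip
\textbf{Restrictions and open questions.} The bound on the character degrees comes from a shifted convolution estimate, which we have only for $L$-functions of degree at most $2$. We do not prove the corrected conjecture for every field, and $\Omega_n$ is not effective. Nor do we prove that $\cS_K$ has a natural density when $K$ is not multiquadratic.

\medskip
\textbf{Organization.} Section \ref{reform} expresses the problem through Frobenius elements, and Section \ref{two} studies the condition at $l=2$. Section \ref{shifted} counts smooth shifted primes. Section \ref{proofs} proves the density theorems. Section \ref{sextic} gives the counterexamples, and Section \ref{ray} applies the results to ray class fields.

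\section{Reformulation of the problem}\label{reform}
Put $U_E=\mO_E^\times$, and for a prime $l$ put $K_l=E(\zeta_l,\sqrt[l]{U_E})$. This field is Galois over $\Q$ and unramified over $E$ at the finite primes not dividing $l$. Call $\gamma\in\Gal(\overline\Q/E)$ \textit{singular at $l$} if it fixes $\zeta_l$ and there is a unit $\epsilon\in U\setminus U^l$ of norm $1$ such that $\gamma$ fixes the $l$th roots of all conjugates of $\epsilon$. This property depends only on the conjugacy class of $\gamma$ in $\Gal(K_l/\Q)$. A prime $p$ that splits completely in $K$ also does so in $E$. We call it singular at $l$ if $p\ne l$ and its Frobenius class is singular at $l$.

\begin{lem}\label{index}
An odd split prime $p$ is singular at $l$ if and only if $l\mid i(p)$.
\end{lem}
\begin{proof}
Let $T\subseteq(\mO_K/p\mO_K)^\times\cong(\F_p^\times)^n$ be the group of elements of norm $\pm1$. Then $i(p)$ is the index in $T$ of the image of $U$, and $T\cong(\F_p^\times)^{n-1}\times\{\pm1\}$. Both conditions in the lemma imply $l\mid p-1$, so assume this. Then $U/U^l$ and $T/T^l$ have the same order, and $l\mid i(p)$ if and only if $U/U^l\to T/T^l$ has a nontrivial kernel.

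Every class in the kernel contains a unit of norm $1$. For odd $l$ we may replace $\epsilon$ by $\epsilon^{l+1}$, and for $l=2$ all elements of $T^2$ have norm $1$. An element of norm $1$ lies in $T^l$ as soon as it has an $l$th root in $(\F_p^\times)^n$, since one coordinate of the root can be adjusted by an $l$th root of unity. Finally, $\epsilon$ is an $l$th power modulo $p\mO_K$ exactly when Frobenius fixes the $l$th roots of all its conjugates.
\end{proof}

\begin{lem}\label{proportion}
If $l\nmid2|G|$, then at most a fraction $(n-1)/l$ of the elements of $\Gal(K_l/E(\zeta_l))$ are singular at $l$.
\end{lem}
\begin{proof}
Kummer theory identifies this group with $\Hom(U_E,\F_l)$. Let $\epsilon_1,\dots,\epsilon_{n-1}$ be a basis of $U/U^l$. A character $\chi$ is singular exactly when the matrix $(\chi(\sigma\epsilon_j))$, with $\sigma\in\Hom(K,E)$, has rank less than $n-1$. By Dirichlet's unit theorem and semisimplicity, $U_E/U_E^l\oplus\F_l\cong\F_l[G]$. So some $\chi$ generates $\Hom(U_E,\F_l)$ as a $G$-module. Since $U/U^l$ injects into $U_E/U_E^l$, this $\chi$ is not singular. Hence some minor of order $n-1$ is a nonzero polynomial in $\chi$ of degree $n-1$, and it vanishes on at most a fraction $(n-1)/l$ of the space.
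\end{proof}

\section{The prime $l=2$}\label{two}
For a character $\chi:U_E\to\{\pm1\}$, define
\[
s_\chi:U/U^2\to\{\pm1\}^{\Hom(K,E)},\qquad \epsilon\mapsto(\chi(\sigma\epsilon))_\sigma .
\]
Both groups have order $2^n$. Each $\gamma\in\Gal(\overline\Q/E)$ gives a character $\chi(\epsilon)=\gamma\sqrt\epsilon/\sqrt\epsilon$. If $\chi(-1)=-1$, then units in the kernel of $s_\chi$ have norm $1$, so $\gamma$ is nonsingular at $2$ exactly when $s_\chi$ is bijective. If $\chi(-1)=1$ and $n$ is even, then the unit $-1$ shows that $\gamma$ is singular. For complex conjugation, $s_\chi$ is the signature map.

\begin{pro}\label{twogroup}
Let $G$ be a $2$-group. An odd split prime $p$ is nonsingular at $2$ if and only if $p\equiv3\pmod4$ and $K$ has units of all signatures. If $K$ is Galois, it has units of all signatures if and only if it has a unit of norm $-1$.
\end{pro}
\begin{proof}
Here $n$ is even, so $p\equiv3\pmod4$ is necessary. For the first claim it suffices to show that bijectivity of $s_\chi$ is the same condition for all $\chi$ with $\chi(-1)=-1$. The field $K$ is the top of a tower of quadratic extensions, and over $\Q$ the map is bijective. Let $k'/k$ be a step of the tower, with automorphism $\tau$. The map $s_\chi$ for $k'$ is linear over the local ring $\F_2[\tau]$. Its composite with the projection to $\tau$-coinvariants is $s_\chi\circ N_{k'/k}$. By Nakayama's lemma, the map for $k'$ is onto if and only if the map for $k$ is onto and $N_{k'/k}$ is onto on units modulo squares. The claim follows by induction.

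If $K$ is Galois, the signature of a unit of norm $-1$ has augmentation $1$ in the local ring $\F_2[G]$, so it generates that ring. The converse is clear.
\end{proof}

For general $G$ we use the following condition.
\begin{center}
\textbf{(C)} Some $\gamma\in\Gal(\overline\Q/E)$ inverts every root of unity and is nonsingular at $2$.
\end{center}

\begin{pro}\label{condition}
\begin{enumerate}
\item[(a)] If $K$ has units of all signatures, then \textup{(C)} holds.
\item[(b)] If $K$ is Galois, then \textup{(C)} is equivalent to $U/U^2\cong\F_2[G]$. This holds if $n$ is odd, and it holds if $\cS_K$ is nonempty.
\item[(c)] If $n$ is odd and $G=S_n$, then \textup{(C)} holds.
\end{enumerate}
\end{pro}
\begin{proof}
For (a), take complex conjugation. For the other parts, note that if $\epsilon\in U_E$ and $\sqrt\epsilon\in E\Q^{\mathrm{ab}}$, then $E(\sqrt\epsilon)$ is Galois over $\Q$. Thus $\epsilon$ is $G$-invariant modulo squares.

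(b) The map $s_\chi$ is $G$-equivariant and its target is the regular module. So $U/U^2\cong\F_2[G]$ follows from (C), and for even $n$ it follows from $\cS_K\ne\emptyset$. For odd $n$ it follows from Dirichlet's unit theorem, because $\F_2[G]$ is semisimple.

Conversely, identify $U/U^2$ with $\F_2[G]$, and let $\chi$ record the coefficient of the identity. Then $s_\chi$ is bijective. The only nonzero invariant element is $\sum_{g\in G}g$, so it is the class of $-1$. Hence $\chi(-1)=-1$ and $K_2\cap K\Q^{\mathrm{ab}}=K(\sqrt{-1})$. We may therefore choose $\gamma$ to act through $\chi$ on $K_2$ and as complex conjugation on $K\Q^{\mathrm{ab}}$.

(c) Let $P$ be the quotient of $\F_2[\Hom(K,E)]$ by the sum of all embeddings. It is a nontrivial absolutely irreducible $S_n$-module of dimension $n-1$. Let $Y\subset U/U^2$ be the subspace of classes of norm $1$, also of dimension $n-1$. The kernel of the $G$-map
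\[
P\otimes Y\to U_E/U_E^2,\qquad \sigma\otimes\epsilon\mapsto\sigma\epsilon,
\]
has the form $P\otimes Y'$, where $Y'$ consists of classes that become squares in $E$. The only quadratic extension of $K$ in $E$ is $K(\sqrt\Delta)$, where $\Delta$ is the discriminant. An element of $\Delta K^{\times2}$ cannot have norm $1$, as $\Delta^n$ is not a square. So the map is injective. Its image has no nonzero invariants, so the Kummer extension it defines meets $E\Q^{\mathrm{ab}}$ in $E$. Choose $\gamma$ to be complex conjugation on $E\Q^{\mathrm{ab}}$, and to induce on $P\otimes Y$ a perfect pairing between $P$ and $Y$.
\end{proof}

\section{Smooth shifted primes}\label{shifted}
This section does not involve $K$, and we reuse letters freely. Write $P^+(h)$ for the largest prime factor of $h$, $\rho$ for Dickman's function, $\tau$ for the divisor function, and $e(\theta)=e^{2\pi i\theta}$. We use the following result of Liu \cite[Main theorem]{Liu}, which extends \cite{O1} and sharpens \cite{CT}.

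\begin{thm}\label{zerofree}
No Hecke $L$-function of a finite order character of a number field vanishes in the half-plane $\operatorname{Re}s>7/8$.
\end{thm}

By the explicit formula it follows that, for a Dirichlet character $\chi$ modulo $s$ and $q$ running over primes,
\begin{equation}\label{primesum}
\sum_{Z<q\le2Z}\chi(q)q^{it}\ll\frac{1_{\chi=\chi_0}Z}{1+|t|}+Z^{7/8}\log^2\bigl(sZ(2+|t|)\bigr).
\end{equation}
For an Artin representation $V$ over $\Q$, let $\chi_V(p)$ be the trace of Frobenius. Our aim is the next theorem. For trivial $V$ it is due to \cite{O3}; the case of interest here is degree $2$.

\begin{thm}\label{smooth}
Let $V$ be irreducible, and either of degree $1$ or of degree $2$ and induced from a quadratic field. For fixed $u\ge1$,
\[
\sum_{\substack{p\le x\\P^+(p-1)\le x^{1/u}}}\chi_V(p)=\bigl(1_{V=1}\,\rho(u)+o(1)\bigr)\pi(x).
\]
\end{thm}

\subsection{Marked divisors}
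Put $L=\log x$ and $\ell=\lfloor\log L\rfloor$. Let $k$ be a large absolute constant, to be chosen later. For $1\le i\le k+1$ let $\cR_i$ be the set of primes in $(2^{\ell^{2i}},2^{\ell^{2i+1}}]$, and set
\[
W(h)=\prod_{i=1}^{k+1}\frac{\#\{p\in\cR_i:p\mid h\}}{\sum_{p\in\cR_i}1/p}.
\]
The denominators tend to infinity, and all the primes involved are $x^{o(1)}$. Expanding the powers, and using the Bombieri--Vinogradov theorem for the last sum, we get
\begin{equation}\label{moments}
\sum_{h\ll x}W(h)^r\ll_rx,\qquad\sum_{h\ll x}(W(h)-1)^2=o(x),\qquad\sum_{p\ll x}(W(p-1)-1)^2=o(x/L).
\end{equation}

A \textit{box} is a choice, for each $i$, of one of the dyadic parts $\cP_i=\cR_i\cap(P_i,2P_i]$ of $\cR_i$. There are $L^{o(1)}$ boxes. For a given box, write
\[
\cA=\{p_1\cdots p_k:p_i\in\cP_i\},\quad A=P_1\cdots P_k,\quad\cQ=\cP_{k+1},\quad Q=P_{k+1}.
\]
We shall constantly use that $L=P_1^{o(1)}$, $A=Q^{o(1)}$ and $\log Q=L^{o(1)}$. The letters $a,a'$ denote elements of $\cA$, and $q,q'$ elements of $\cQ$.

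Let $F$ be the indicator function of $P^+(h)\le x^{1/u}$, so that $F(aqh)=F(h)$. For a function $f(n)\ll(L\tau(n))^{O(1)}$ supported on $n\asymp x$, put
\[
S(f)=\sum_h\Bigl|\sum_{a,q}f(aqh+1)\Bigr|^2.
\]
Call a quantity \textit{negligible} if it is $O(xAQL^{-4})$. If $S(f)$ is negligible for every box, then Cauchy's inequality gives
\begin{equation}\label{cauchy}
\sum_nf(n)W(n-1)F(n-1)\ll xL^{-2+o(1)}.
\end{equation}

For a function $\psi$ on $\Z$, put
\[
S(f;\psi)=\sum_{(a,a')=1}\ \sum_{q\ne q'}\ \sum_{n_1,n_2}f(n_1)\overline{f(n_2)}\,\psi\bigl(aq(n_1-1)-a'q'(n_2-1)\bigr).
\]
Let $\delta_0$ be the indicator function of $0$. When the square in $S(f)$ is expanded, the pairs with $(aq,a'q')=1$ give exactly $S(f;\delta_0)$. There are $O(A^2Q^2/P_1)$ other pairs. By Shiu's theorem \cite{Sh},
\begin{equation}\label{divisor}
\sum_{n\ll x,\ n\equiv c\ (s)}\tau(n)^r\ll_r\frac xs\,(L\tau(s))^{O_r(1)}\qquad(s\le\sqrt x,\ c\in\Z),
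\end{equation}
so each of them contributes $O(xL^{O(1)}/(AQ))$. Thus $S(f)-S(f;\delta_0)$ is negligible.

\subsection{A bilinear estimate}
\begin{pro}\label{bilinear}
Let $MN\asymp x$, $N\ge x^{1/300}$ and $M\ge N\exp(L^{1/2})$. Let $\alpha,\beta$ be supported on $(M,2M]$ and $(N,2N]$, with $\alpha_m,\beta_m\ll L\tau(m)^3$. Suppose that their Dirichlet convolution $f=\alpha*\beta$ satisfies
\begin{equation}\label{hyp}
\sum_{n\equiv c\ (s)}f(n)n^{it}\ll xQ^{-10}\qquad(s\le Q,\ c\in\Z,\ |t|\le Q).
\end{equation}
If $k$ is large enough, then $S(f)$ is negligible.
\end{pro}

\begin{proof}
Put $\eta=1/100$. By high moments of $\tau$, deleting the coefficients $\alpha_m,\beta_m$ that exceed $Q^\eta$ in absolute value changes $f$ by a function whose $\ell^1$ norm and squared $\ell^2$ norm are $O(xQ^{-20})$. This preserves \eqref{hyp}. Also $S^{1/2}$ is a seminorm bounded by $AQ\|\cdot\|_2$. So we may assume $|\alpha_m|,|\beta_m|\le Q^\eta$.

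\medskip
\textbf{Step 1: Major arcs.} Put $H=\lfloor Q^{1-2\eta}\rfloor$ and $\Phi(\theta)=|H^{-1}\sum_{j=1}^He(j\theta)|^2$. With $r/s$ running over the reduced fractions modulo $1$ with $s\le Q^\eta$, define
\[
\widehat\kappa(\theta)=\sum_{r/s}\Phi(\theta-r/s),\qquad
\kappa(v)=\int_0^1\widehat\kappa(\theta)e(\theta v)\,d\theta=\frac{\max(H-|v|,0)}{H^2}\sum_{r/s}e(rv/s).
\]
Then $\kappa$ is even and supported on $|v|<Q$, with $\kappa\ll Q^{4\eta-1}$ and $\sum_v|\kappa(v)|\le Q^{2\eta}$. The fractions are $Q^{-2\eta}$-separated. Hence $0\le\widehat\kappa\ll1$, and $1-\widehat\kappa\ll Q^{-\eta}$ within distance $Q^{\eta-1}$ of any of them.

We claim that $S(f;\kappa)$ is negligible. We may add the terms with $q=q'$. In these the argument of $\kappa$ is a multiple of $q$, hence zero, so they contribute $O(xQ^{4\eta+o(1)})$. By Cauchy's inequality it then suffices to show, for each $a$ and each $r/s$, that
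\begin{equation}\label{major}
\int_0^1\Phi(\theta)\Bigl|\sum_yc_ye(\theta y)\Bigr|^2d\theta\ll xQ^{3/4+4\eta+o(1)},\qquad c_y=e(ry/s)\sum_{aq(n-1)=y}f(n).
\end{equation}
Here $y\asymp X=xAQ$. The left side equals $\int|H^{-1}\sum_{v<y\le v+H}c_y|^2dv$. By duality this is $|\sum_yc_y\Psi(y)|^2$ for some $\Psi$ supported on $y\asymp X$ with $\|\Psi\|_2\le1$ and $\|\Psi'\|_2\le2/H$. Mellin inversion, Cauchy's inequality and Plancherel's theorem bound it by
\[
\ll\frac1X\int_{\mathbb R}\Bigl|\sum_yc_yy^{it}\Bigr|^2\frac{dt}{1+(tH/X)^2}.
\]
Splitting $q$ into classes modulo $s$ gives
\[
\Bigl|\sum_yc_yy^{it}\Bigr|\le\sum_{c\ (s)}\Bigl|\sum_{q\equiv c\ (s)}q^{it}\Bigr|\,\Bigl|\sum_nf(n)\,e\Bigl(\frac{rac(n-1)}s\Bigr)(n-1)^{it}\Bigr|.
\]
For $|t|\le Q$ the last factor is $O(xQ^{-9})$ by \eqref{hyp}, which is more than enough. For $Q<|t|\le x^2$ the sum over $q$ is at most $Q^{7/8+o(1)}$ by \eqref{primesum}. The mean value theorem for Dirichlet polynomials then bounds the contribution of this range by $s^2Q^{7/4+o(1)}x/H$. For $|t|>x^2$, the trivial bound for the sum over $q$ and the mean value theorem give $x^{o(1)}$. This proves \eqref{major}.

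It remains to bound $S(f;\delta_0-\kappa)$.

\medskip
\textbf{Step 2: Irregular terms.} For $z\in\Z$ and $N<n\le2N$, consider the lattice
\[
\Lambda_{z,n}=\{(y,t)\in\Z^2:t\equiv zy\pmod n\}
\]
of determinant $n$. Call $(z,n)$ \textit{good} if $\Lambda_{z,n}$ has no nonzero point with $|y|\le NQ^{-2/3}$ and $|t|\le Q^{1/3}$.

Open the convolutions, writing $n_1=mn'$ and $n_2=m'n$. The terms of $S(f;\delta_0)$ and $S(f;\kappa)$ are then indexed by $a,a',q,q'$, an integer $v$ with $|v|<Q$, and a solution of
\begin{equation}\label{det}
aqmn'-a'q'm'n=t,\qquad t=v+aq-a'q'.
\end{equation}
Call a term \textit{irregular} if $(nn',qq')>1$ or if one of the pairs $(qm,n)$, $(q'm',n')$ is not good. We claim that the sum of the absolute values of the irregular terms is negligible.

Fix $a,a',q,q'$. There are $O(1)$ values of $v$ with $(t,qq')>1$, and none is zero. By \eqref{divisor} they contribute $O(xQ^{4\eta-2+o(1)})$, which is acceptable.

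Suppose that $(t,qq')=1$, so $0<|t|\le Q^{1+o(1)}$. In a solution of \eqref{det}, the number $g=(aqn',a'q'n)$ divides $t$, and hence divides $aa'(n,n')$. Given $n$ and $n'$, the integer $m$ is determined modulo $a'q'n/g$. So there are at most $Q^{o(1)}(n,n')M/(QN)$ solutions, and none unless $(n,n')\mid t$. Summing over the divisors of $t$, we see that the pairs with $(n,n')>Q^{1/6}$ give at most $xQ^{-7/6+o(1)}$ solutions.

Next we count the pairs $n,n'$ that occur in irregular terms. If $(qm,n)$ is not good, with short vector $(y,t_0)$, then \eqref{det} gives $at_0n'\equiv ty\pmod n$. If $t_0\ne0$, then given $n,y,t_0$ there are at most $(at_0,n)$ values of $n'$, and $\sum_n(at_0,n)\le NQ^{o(1)}$. If $t_0=0$, then $(n,t)\ge Q^{2/3}$. So at most $N^2Q^{-1/3+o(1)}$ pairs arise in this way. The same bound holds for $(q'm',n')$, and for the condition $(nn',qq')>1$.

Hence \eqref{det} has at most $xQ^{-7/6+o(1)}$ irregular solutions. Summing over $a,a',q,q',v$ with the weights gives $xQ^{5/6+6\eta+o(1)}$, as claimed.

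\medskip
\textbf{Step 3: The padded matrix.} The sum $S(f;\delta_0-\kappa)$ is four times the average, over all partitions $\cQ=\cQ_1\sqcup\cQ_2$, of its part with $q\in\cQ_1$ and $q'\in\cQ_2$. Fix a partition, and call this part $S_1$.

Put $J=\lfloor L^{1/10}\rfloor$. Let $\cD$ be the set of squarefree products of exactly $J$ primes from each of $\cP_1,\dots,\cP_k$. For coprime $a,a'$, the number of pairs $d,d'\in\cD$ with $d/d'=a/a'$ is
\[
\nu=\prod_{i\le k}\binom{|\cP_i|-2}{J-1},\qquad\text{and}\qquad|\cD|/\nu\ll AJ^{-k}.
\]
A \textit{left vertex} is a tuple $(d,z,n,q)$ with $d\in\cD$, $(z,n)$ good, $q\in\cQ_1$ and $q\nmid n$. Its \textit{slope} is $dz/n$, and it is \textit{active} if $q\mid z$. Right vertices $(d',z',n',q')$ are defined in the same way, with $q'\in\cQ_2$.

Define matrices $B^0,B^1$ with rows indexed by left vertices and columns by right vertices. Their entries vanish unless $d/d'=a/a'$ for some coprime $a,a'\in\cA$. In that case put $v=azn'-a'z'n-aq+a'q'$, and let the entries be
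\[
B^0=\delta_0(v)\,1_{q'\nmid n,\ q\nmid n'},\qquad B^1=\kappa(v).
\]
Let $B=B^0-B^1$. Let $\phi=\alpha_{z/q}\overline{\beta_n}$ and $\phi'=\overline{\alpha_{z'/q'}}\beta_{n'}$ on active vertices, and let both vanish elsewhere. Up to irregular terms,
\begin{equation}\label{form}
S_1=\nu^{-1}\,\phi^{\mathsf T}B\phi',\qquad\text{and}\qquad\|\phi\|_2\|\phi'\|_2\ll|\cD|\,QxL^{C_0},
\end{equation}
where $C_0$ is an absolute constant that does not depend on $k$.

A \textit{block} is the set of all vertices with a given prime $q$ and a given residue of the slope modulo $q$. We claim that the sums of the absolute values of the entries of any one row are bounded as follows.
\[
\begin{array}{c|cc}
&\text{over all columns}&\text{over one block of columns}\\\hline
B^0&O(J^kQ)&1\\
B^1&Q^{1+4\eta+o(1)}&Q^{-1/3+4\eta+o(1)}
\end{array}
\]
By symmetry the same bounds hold for columns.

Fix a row $(d,z,n,q)$. There are $O(J^kA)$ choices for $a,a'$, and each determines $d'$. The map
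\[
(z',n')\mapsto(an',\,azn'-a'z'n)
\]
identifies $\Z^2$ with a sublattice of index $aa'$ in $\Lambda_{z,n}$. A rectangle with sides at most $NQ^{o(1)}$ and $Q^{1+o(1)}$ contains
\begin{equation}\label{count}
\ll\frac{\text{area}}{iN}+Q^{2/3+o(1)}
\end{equation}
points of any coset of a sublattice of index $i$ in $\Lambda_{z,n}$. The first term applies if the points are not collinear. If they are collinear, the second applies because $(z,n)$ is good.

For $B^1$, fix also $q'$. The points lie in a rectangle with sides $aN$ and $2Q$, so there are $O(Q)$ of them. Restriction to a block multiplies the index by $q'$, and leaves at most $Q^{2/3+o(1)}$ points. This gives the second line of the table.

For $B^0$, the equation $v=0$ places the points in a rectangle with sides $aN$ and $a'Q$, and each point determines $q'$. The equation also gives $zn'\equiv q\pmod{a'}$. As $(q,a')=1$, this determines $n'$ modulo $a'$. So \eqref{count} applies with $i=aa'^2$ and gives $O(Q/A)$ points. The full row sum is therefore $O(J^kQ)$.

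Finally, suppose that the row has two nonzero entries of $B^0$ in the block with prime $q'$ and slope $\sigma$ modulo $q'$. Multiplying $v=0$ by $d/a$ and reducing modulo $q'$ gives $n'(dz-\sigma n)\equiv dq\not\equiv0$. This determines $n'$ modulo $q'$. So, indexing the two columns by $j=1,2$, we have $n_1'-n_2'=q'y$ with $|y|\le N/Q$. Reducing $v=0$ modulo $n$ gives $a_jzn_j'\equiv a_jq-a_j'q'$. Eliminating $q$, and dividing by $q'$, which is prime to $n$, we find that
\[
(a_1a_2y,\ a_1a_2'-a_2a_1')\in\Lambda_{z,n}.
\]
Since $(z,n)$ is good, this vector is zero. Thus $n_1'=n_2'$ and $a_1/a_1'=a_2/a_2'$, and the two columns coincide. This proves the table.

Schur's test, applied to $B^0$ and $B^1$ separately, now bounds the operator norms of the submatrices cut out by a left block $\mathfrak b$ and a right block $\mathfrak b'$:
\begin{equation}\label{blocks}
\|B_{\mathfrak b\mathfrak b'}\|\le2,\qquad\|B_{\mathfrak b\,\cdot}\|^2+\|B_{\cdot\,\mathfrak b'}\|^2\ll J^kQ.
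\end{equation}

\medskip
\textbf{Step 4: The norm of the whole matrix.} We show that
\begin{equation}\label{whole}
\|B\|\le Q^{1-\eta+o(1)}.
\end{equation}
First restore the entries of $B^0$ with $q'\mid n$ or $q\mid n'$. A row has at most $L$ primes $q'\mid n$, so by \eqref{count} it has at most $Q^{2/3+o(1)}$ entries of the first kind. A column has $O(J^kQ)$ of them. By Schur's test and symmetry, $B$ changes by at most $Q^{5/6+o(1)}$ in norm.

There are $Q^{o(1)}$ pairs $a,a'$. For each, the relation $d/d'=a/a'$ is a partial matching on $\cD$. So we may fix $a,a',d,d'$. Put $\mathbf z=(z,n)$ and $\mathbf z'=(a'z',an')$. The entries are then
\[
\int_0^1(1-\widehat\kappa(\theta))\,e\bigl(\theta\det(\mathbf z,\mathbf z')\bigr)\,e(-\theta aq)\,e(\theta a'q')\,d\theta .
\]
They vanish unless $|\det(\mathbf z,\mathbf z')|\le T=2^{k+2}AQ$. Cut the real line into intervals of length $T/N^2$. At the cost of a factor $3$, we may restrict $z/n$ to one interval, and $a'z'/(an')$ to the same or an adjacent interval. By Parseval's identity in $q$ and $q'$, the norm of this submatrix is at most
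\begin{equation}\label{sup}
\sup_\theta\ |1-\widehat\kappa(\theta)|\ \bigl\|\bigl(e(\theta\det(\mathbf z,\mathbf z'))\bigr)_{\mathbf z,\mathbf z'}\bigr\|.
\end{equation}

Take one of its rows, with good pair $(z_0,n_0)$. The isomorphism $\Z^2\to\Lambda_{z_0,n_0}$ given by $(x_1,x_2)\mapsto(x_2,z_0x_2-n_0x_1)$ sends every $\mathbf z$ and $\mathbf z'$ to a vector of length at most $Q^{o(1)}$ in the norm $\max(|y|/N,|t|/Q)$. In this norm a reduced basis has lengths $Q^{-2/3}\le\mu_1\le\mu_2$, with $\mu_1\mu_2\asymp1/Q$. So the coordinates of our vectors in this basis are bounded by numbers $Y_1,Y_2\in[1,Q^{2/3+o(1)}]$ with $Y_1Y_2=Q^{1+o(1)}$. In these coordinates $\det(\mathbf z,\mathbf z')=\pm(y_1y_2'-y_2y_1')$.

The matrix in \eqref{sup} is thus a submatrix of a tensor product of two matrices which, up to transposition, are $(e(\pm\theta yy'))_{|y|\le Y_1,\,|y'|\le Y_2}$. Choose a reduced fraction with $s\le Q^{1-\eta}$ and $|\theta-r/s|\le Q^{\eta-1}/s$. By the large sieve, each factor has squared norm $O((Y_1+s)(Y_2/s+1))$. For $s>Q^\eta$ this is at most $Q^{1-\eta+o(1)}$. For $s\le Q^\eta$ it is at most $Q^{1+o(1)}$, and $1-\widehat\kappa(\theta)\ll Q^{-\eta}$. This proves \eqref{whole}.

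\medskip
\textbf{Step 5: Random blocks.} Put $R=\lfloor L^{1/5}\rfloor$, and take any submatrix of $B$ with at most $e^R$ rows and at most $e^R$ columns. For each $q\in\cQ$ keep just one of the $q$ blocks, chosen uniformly and independently. We claim that, with probability at least $1-e^{-L/2}$, the resulting matrix has norm at most
\[
\Theta=C_1LJ^{k/2},
\]
where $C_1\ge1$ is a constant.

We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}. If $X_q$ are independent positive semidefinite $D\times D$ matrices with $\|X_q\|\le b$ and $\|\sum\mathbb EX_q\|\le\mu$, it gives
\[
\mathbb P\Bigl(\Bigl\|\sum X_q\Bigr\|\ge t\Bigr)\le D(e\mu/t)^{t/b}\qquad(t\ge e\mu).
\]
Let $Y$ be a matrix with at most $e^R$ rows whose columns are grouped into blocks, and let $Y^\flat$ consist of the chosen blocks. Take $X_q=Y_{\mathfrak b'}Y_{\mathfrak b'}^*$, where $\mathfrak b'$ is the block chosen for $q$. Then $\sum\mathbb EX_q\le YY^*/Q$. So, except with probability $e^{R-L}$,
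\[
\|Y^\flat\|^2\le e^2\|Y\|^2/Q+L\max_{\mathfrak b'}\|Y_{\mathfrak b'}\|^2 .
\]
Apply this to our submatrix and to each of its nonempty row blocks. Then condition on the columns and apply it to the rows. This is allowed because $\cQ_1$ and $\cQ_2$ are disjoint. By \eqref{blocks} and \eqref{whole}, the final squared norm is
\[
\ll\|B\|^2/Q^2+LJ^k+L^2\ll L^2J^k .
\]
The total probability of failure is at most $(e^R+2)e^{R-L}\le e^{-L/2}$, which proves the claim.

\medskip
\textbf{Step 6: From random blocks to active vertices.} Let $d_0=\max\cD\le\exp(L^{1/10+o(1)})$. At a nonzero entry of $B$ the two slopes differ by at most $d_0T/N^2$. Divide each unit interval into $\lfloor N^2/(d_0T)\rfloor$ equal parts. Let $I\subset[0,1)$ be a part, and let $I'$ be the same or an adjacent part. For $j\in\Z$, let $B(j)$ be the submatrix of $B$ on the active vertices with slopes in $I+j$ and $I'+j$.

Label a vertex $(d,z,n,q)$ of $B(j)$ by $(d,c,n,q)$, where $c=dz-jn$. The fraction $c/n$ lies in $I$ or $I'$, so it takes $O(d_0T)$ values. Goodness gives $(z,n)\le Q$, and hence $(c,n)\le d_0Q$. Thus the labels lie in a set of size at most $e^R$ that does not depend on $j$. We index $B(j)$ by this set, filling in with zeros. Since $azn'-a'z'n=(a/d)(cn'-c'n)$, each entry is a fixed number times the indicator that both labels come from active vertices. For one label, this depends only on $j$ modulo $dq$.

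First let $j$ be uniform modulo the product of all the primes in the box. Write $j=j_0+\Pi j_1$, where $\Pi$ is the product of the primes in $\cP_1,\dots,\cP_k$, and fix $j_0$. The translation $z\mapsto z+\Pi j_1n/d$ preserves goodness and the entries of $B$, and it adds $\Pi j_1$ to every slope. So $B(j)$ is obtained from the submatrix on all vertices with slopes in $I+j_0$ and $I'+j_0$ by keeping, for each $q$, the block of slope $-\Pi j_1$ modulo $q$. By the Chinese remainder theorem this is the situation of Step 5. Entries are at most $2$ in absolute value, so
\[
\mathbb E\,\operatorname{tr}\bigl(B(j)B(j)^*\bigr)^R\le e^R\Theta^{2R}+e^{-L/2+O(R^2)}\le e^R\Theta^{2R}+1 .
\]

The trace is a sum of at most $e^{2R^2}$ terms. Each is bounded by $4^R$ and periodic in $j$ with period at most $e^{2R^2}$. The range $0\le j\le4d_0QM/N$ covers the supports of $\phi$ and $\phi'$, and has length at least $\exp(L^{1/2})$. Since $R^2\le L^{2/5}$, the average of the trace over this range differs from the above expectation by at most $1$. By Markov's inequality, $\|B(j)\|\le e^3\Theta$ for all but a fraction $3e^{-5R}$ of these $j$.

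There are $O(x)$ triples $(I,I',j)$. Each contributes at most $2e^{2R}Q^{4\eta}$ to $\phi^{\mathsf T}B\phi'$, so the exceptional triples contribute $O(x)$. By Cauchy's inequality the others contribute $O(\Theta\|\phi\|_2\|\phi'\|_2)$. Apart from negligible terms, \eqref{form} now gives
\[
S_1\ll xAQ\,L^{C_0+1}J^{-k/2}.
\]
This is negligible once $k\ge20(C_0+5)$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{smooth}}
Let $\lambda$, $\mu_V$ and $\Lambda_V$ be the coefficients of $L(s,V)$, $1/L(s,V)$ and $-L'/L(s,V)$. Then $|\lambda|,|\mu_V|\le\tau$ and $|\Lambda_V|\le2\Lambda$. Fix $w\in C_c^\infty(0,\infty)$. By the last estimate in \eqref{moments}, and by letting $w$ approximate the indicator of $(0,1]$, it suffices to prove that
\begin{equation}\label{goal}
\sum_n\Lambda_V(n)\,w(n/x)\,W(n-1)F(n-1)=1_{V=1}\,\rho(u)\,x\int w+o(x).
\end{equation}

Put $\xi=x^{1/200}$. Fix a smooth compactly supported $g:\mathbb R\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let
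\[
\mu^\flat(d)=\mu_V(d)\,g(\log d/\log\xi),\qquad b=(\mu_V-\mu^\flat)*\lambda .
\]
Write $\Lambda_V=\Lambda_{\le\xi}+\Lambda_{>\xi}$ according to the size of the argument. On integers greater than $\xi$ we have Vaughan's identity
\[
\Lambda_V=f_{\mathrm I}+\Lambda_{>\xi}*b,\qquad f_{\mathrm I}=\mu^\flat*(\lambda\log)-\mu^\flat*\Lambda_{\le\xi}*\lambda .
\]

\textbf{The bilinear term.} Both $\Lambda_{>\xi}$ and $b$ vanish up to $\xi$. Cut them into dyadic pieces. This gives $O(L)$ relevant convolutions, with lengths $M\ge N\gg\xi$ and $MN\asymp x$.

Suppose first that $M\ge N\exp(L^{1/2})$. Remove $w$ by Mellin inversion, truncated at height $L$. Every twist of $L(s,V)$ by a Dirichlet character is a Hecke $L$-function, up to finitely many Euler factors. So Theorem \ref{zerofree} and Perron's formula give
\[
\sum_{d\le Z,\ d\equiv c\ (s)}\mu_V(d)\ll s^{O(1)}Z^{9/10}.
\]
(If $(c,s)>1$, first split off the part of $d$ composed of primes dividing $s$; it divides $s^2$.) Apply this, with partial summation, to the variable of $\mu_V-\mu^\flat$, which exceeds $\xi$. We obtain \eqref{hyp} with the stronger bound $x^{1+o(1)}\xi^{-1/10}$. By Proposition \ref{bilinear} and \eqref{cauchy}, these pieces contribute $o(x)$ to \eqref{goal} in total.

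There remain $O(L^{1/2})$ pieces, with $M,N=x^{1/2+o(1)}$. Write $g(y)=\int\widehat g(t)e^{ity}dt$. For $n>1$ we have $b(n)=-\int\widehat g(t)b_t(n)\,dt$, where $b_t=(\mu_V(d)d^{it/\log\xi})*\lambda$. This function is multiplicative and bounded by $\tau^3$, and $|b_t(p)|\le\min(4,2|t|\log p/\log\xi)$. For $x^{1/3}\le Z\le x$, Shiu's theorem gives
\[
\sum_{n\le Z}|b_t(n)|\ll\frac ZL\exp\Bigl(\sum_{p\le Z}\frac{|b_t(p)|}p\Bigr)\ll\frac ZL(2+|t|)^4 .
\]
Hence the remaining pieces have total $\ell^1$ norm $O(xL^{-1/2})$. Their terms with $W(n-1)\le L^{1/4}$ contribute $o(x)$. So do the other terms, by Cauchy's inequality and a high moment in \eqref{moments}.

\medskip
\textbf{The term $f_{\mathrm I}$ in degree $2$.} By the theorems of Hecke and Maass, the $\lambda(n)$ are the normalized coefficients of a cusp form, either holomorphic of weight one or a Maass form. Harcos \cite[Theorem 1]{Ha} proved the following for such forms. Let $c_1,c_2$ be coprime positive integers, $h\ne0$ and $X_1,X_2\ge1$. Let $\Psi$ be smooth and supported on $y_1\asymp X_1$, $y_2\asymp X_2$, with $y_1^iy_2^j\Psi^{(i,j)}\ll_{i,j}1$. Then
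\[
\sum_{c_1m_1-c_2m_2=h}\lambda(m_1)\overline{\lambda(m_2)}\,\Psi(c_1m_1,c_2m_2)\ll_\varepsilon(X_1+X_2)^{1/10}(X_1X_2)^{2/5+\varepsilon}.
\]
Take $f(n)=f_{\mathrm I}(n)w(n/x)$. Then $S(f;\delta_0)$ is a combination, with coefficients $x^{o(1)}$, of smooth sums of $\lambda(m_1)\overline{\lambda(m_2)}$ over
\[
aqd_1m_1-a'q'd_2m_2=aq-a'q'\ne0,\qquad d_1,d_2\le\xi^3 .
\]
After division by $(aqd_1,a'q'd_2)$, each sum is at most $x^{9/10+o(1)}$. So $S(f;\delta_0)\ll\xi^6x^{9/10+o(1)}$ is negligible, and \eqref{goal} follows from \eqref{cauchy}.

\medskip
\textbf{The term $f_{\mathrm I}$ in degree $1$.} Now $\chi_V$ is a primitive Dirichlet character, of modulus $s_0$ say. Put $c(d)=\mu(d)g(\log d/\log\xi)$ and $c'=c\log+c*(\Lambda1_{[1,\xi]})$. Both are $O(L)$. We must evaluate
\[
\sum_{\substack{d\le\xi^3\\(d,s_0)=1}}\ \sum_{h\equiv-1\ (d)}\bigl(c(d)\log(h+1)-c'(d)\bigr)\Gamma(h),\qquad\Gamma(h)=\chi_V(h+1)\,w\Bigl(\frac{h+1}x\Bigr)W(h)F(h).
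\]
Detect the congruence with characters modulo $d$. The nonprincipal characters contribute $o(x)$, by the usual bilinear form of the Bombieri--Vinogradov argument \cite[Chapter 17]{IK}. Indeed, $WF$ is the convolution of the indicator of $\cR_{k+1}$ with a divisor-bounded function. Restrict the prime to a dyadic range $(Q,2Q]$, fix both variables modulo $s_0$, and separate them by Mellin inversion. Conductors in $(1,Q^\eta]$ then contribute $xQ^{\eta-1/8+o(1)}$ by \eqref{primesum}. Larger conductors contribute $xQ^{-\eta+o(1)}$ by the large sieve. Here $\eta=1/100$ as before.

The principal characters give
\[
\sum_h\Gamma(h)\sum_{(d,s_0h)=1}\frac{c(d)\log(h+1)-c'(d)}{\varphi(d)}.
\]
For $m\le x^2$ we have $\sum_{(d,m)=1}\mu(d)\varphi(d)^{-1}d^{-s}=H_m(s)/\zeta(1+s)$. Here $H_m$ is holomorphic and at most $x^{o(1)}$ for $\operatorname{Re}s\ge-1/10$, and
\[
H_m(0)=\mathfrak S(m)=\prod_{p\mid m}\frac p{p-1}\prod_{p\nmid m}\Bigl(1-\frac1{(p-1)^2}\Bigr).
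\]
Shift the contour to $\operatorname{Re}s=-1/10$, using Theorem \ref{zerofree}. With errors $x^{o(1)}\xi^{-1/10}$, the sums of $c(d)/\varphi(d)$ and of $-c(d)\log d/\varphi(d)$ over $(d,m)=1$ are $0$ and $\mathfrak S(m)$. The terms of $c'$ involving a prime power $p^j\le\xi$ contribute at most $x^{o(1)}\xi^{-1/10}p^{-j}$. This follows from the same contour shift, on separating the cases where $p$ does and does not divide the argument of $c$.

Our sum is therefore $\sum_h\Gamma(h)\mathfrak S(s_0h)+o(x)$. Since $\mathfrak S$ has bounded mean square, \eqref{moments} lets us replace $W$ by $1$. Truncating the Euler product approximates $\chi_V(h+1)\mathfrak S(s_0h)$ in mean by periodic functions. Also $F$ has mean value $\rho(u)+o(1)$ in each residue class to a fixed modulus \cite{Bu}. Finally, the local factors of $\mathfrak S(s_0h)$ have mean $1$ for $p\nmid s_0$ and are constant for $p\mid s_0$. So $\chi_V(h+1)\mathfrak S(s_0h)$ has mean $1_{V=1}$. This proves \eqref{goal}, and with it Theorem \ref{smooth}.\qed

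\section{Application of analytic number theory}\label{proofs}
We return to the field $K$ of degree $n$, and put $g=|G|$.

\subsection{Primes $l$ of moderate size}
Let $M/\Q$ be Galois, with root discriminant $r_M$. Let $\cC$ be the set of primes whose Frobenius lies in a union $C$ of conjugacy classes, and let $\delta$ be its density. Inserting Theorem \ref{zerofree} in the explicit formula of Lagarias and Odlyzko \cite{LO} (see also \cite{FSW}) gives
\begin{equation}\label{cheb}
\#\{p\le x:p\in\cC\}=\delta\operatorname{Li}(x)+O\bigl([M:\Q]\,x^{7/8}\log^2(xr_M)\bigr).
\end{equation}
Under GRH the error is $O(|C|\sqrt x\log(xr_M))$. Moreover $r_M$ is at most $[M:\Q]$ times the product of the ramified primes. For these two facts see \cite[Th\'eor\`eme 4 and Proposition 6]{Se}.

\begin{lem}\label{tail}
Let $z\ge g$ be an integer, let $m$ be the product of the odd primes up to $z$, and let $u\ge16g$. Let $\cC$ be a set of split primes of density $\delta$, defined as above by a field $M$ with $E\subseteq M\subseteq K_2(\zeta_m)$. Then at most $(\delta ng/z+o(1))\pi(x)$ primes $p\le x$ of $\cC$ are singular at some $l\in(z,x^{1/u}]$.
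\end{lem}
\begin{proof}
Let $l>z$. The extension $M/E$ is unramified at $l$, so $[M(\zeta_l):M]\ge(l-1)/g$. The degree of $M(\zeta_l)$ is prime to $l$, so $M(\zeta_l)$ and $K_l$ are linearly disjoint over $E(\zeta_l)$. By Lemma \ref{proportion}, the primes of $\cC$ that are singular at $l$ have density at most $\delta ng/(l(l-1))$. These densities sum to at most $\delta ng/z$. The field $MK_l$ has degree $O(l^g)$ and root discriminant $l^{O(1)}$. So the errors in \eqref{cheb} total at most $x^{7/8+(g+1)/u+o(1)}\le x^{31/32+o(1)}$.
\end{proof}

\subsection{Groups with characters of degree at most two}
\begin{thm}\label{main}
Suppose that every irreducible character of $G$ has degree at most $2$.
\begin{enumerate}
\item[(a)] The split primes for which $i(p)$ divides $2^{n-1}$ have positive lower density.
\item[(b)] If $G$ is a $2$-group, then $\cS_K$ has positive lower density if and only if $K$ has units of all signatures. When $K$ is Galois, this holds if and only if $K$ has a unit of norm $-1$.
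\end{enumerate}
\end{thm}
\begin{proof}
Take $u=16g$ and $z\ge2ng/\rho(u)$, with $m$ as in Lemma \ref{tail}. Let $\cC$ be the set of split primes $p\equiv-1\pmod{4m}$. It is defined by complex conjugation in $M=E(\zeta_{4m})$, so its density $\delta$ is positive.

The group $\Gal(M/\Q)$ embeds in $G\times(\Z/4m\Z)^\times$, so its irreducible representations have degree at most $2$. The projective image of one of degree $2$ cannot be $A_4$, $S_4$ or $A_5$, since these groups have irreducible characters of degree $3$. It is therefore dihedral, and the representation is induced from a quadratic field. Expanding the indicator of $\cC$ in characters, we deduce from Theorem \ref{smooth} that
\[
\#\{p\le x:p\in\cC,\ P^+(p-1)\le x^{1/u}\}\sim\delta\rho(u)\pi(x).
\]
A prime can be singular at $l$ only if $l\mid p-1$. So these primes are not singular at any odd $l\le z$, or at any $l>x^{1/u}$. By Lemma \ref{tail}, at least $(\delta\rho(u)/2-o(1))\pi(x)$ of them are singular at no odd prime.

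For these primes $i(p)$ is a power of $2$, by Lemma \ref{index}. The group $T$ in that lemma has $2$-part of order $2^n$, and $-1$ has nontrivial image in it. This proves (a). Part (b) now follows from Proposition \ref{twogroup}.
\end{proof}

The proof bounds these lower densities from below in terms of $n$ alone.

\subsection{Abelian fields}
Suppose that (C) holds, with automorphism $\gamma$. Given $z\ge g$, let $\cC_z$ be the set of primes whose Frobenius in $M=K_2(\zeta_m)$ is conjugate to $\gamma$. These primes are split, congruent to $-1$ modulo $m$, and nonsingular at every $l\le z$. Their density is $\delta\ge1/([K_2:\Q]\varphi(m))$.

\begin{thm}\label{abelian}
Assume GRH. If $K$ is abelian, then $\cS_K$ has positive lower density if and only if $U/U^2\cong\F_2[G]$.
\end{thm}
\begin{proof}
By Proposition \ref{condition}(b) the condition is necessary, and it implies (C). We first find smooth values of $p-1$ by combining Chebyshev's method with the Brun--Titchmarsh inequality, as in \cite{Go}. Choose $p\le x$ uniformly from $\cC_z$, and put $\vartheta=\log P^+(p-1)/\log x$. We suppress terms $o(1)$.

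Apply the Chebotarev theorem under GRH to the fields $M(\zeta_l)$. For each $\varepsilon>0$, it shows that the sum of $\log l/\log x$ over the primes $l\mid p-1$ with $l\le x^{1/2-\varepsilon}$ has mean $1/2-\varepsilon$. Hence $\mathbb E(\vartheta1_{\vartheta>1/2})\le1/2$. The Brun--Titchmarsh inequality modulo $ml$ gives
\[
\mathbb P(a<\vartheta\le b)\le B(b-a)\qquad(1/3\le a<b\le2/3),
\]
where $B=18[K_2:\Q]$ does not depend on $z$. Put $\beta=\mathbb P(\vartheta>1/2)$ and $\varepsilon_0=1/(2B)$. Then $1/2\ge\beta/2+\varepsilon_0(\beta-1/2)$, so $\beta\le1-\varepsilon_0/2$. With $\varepsilon=\varepsilon_0/(4B)$ we obtain $\mathbb P(\vartheta\le1/2-\varepsilon)\ge\varepsilon_0/4$.

For $l\nmid2n$, a singular element of $\Gal(K_l/K(\zeta_l))$ lies in a maximal $G$-submodule. As $G$ is abelian, this module is a sum of at most $n-1$ distinct simple modules, so it has at most $n-1$ maximal submodules. Each fixes a Galois extension of $\Q$ of degree at least $l(l-1)$, and a singular prime splits completely in one of these. Under GRH, the number of $p\le x$ singular at $l$ is therefore $O(\pi(x)/l^2+\sqrt x\log x)$. With $u=16g$, the sum of this over $x^{1/u}<l\le x^{1/2-\varepsilon}$ is $o(\pi(x))$.

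Together with Lemmas \ref{index} and \ref{tail}, this gives $\mathbb P(p\in\cS_K)\ge\varepsilon_0/4-n^2/z$, which is positive for large $z$.
\end{proof}

\subsection{Arbitrary Galois groups}
\begin{thm}\label{generic}
For each $n$ there is a number field $\Omega_n$ such that $\cS_K$ has positive upper density whenever $K$ has degree $n$, $[E\cap\Omega_n:\Q]\le2$, and one of the following holds: $K$ has units of all signatures; $K$ is Galois and $U/U^2\cong\F_2[G]$; or $n$ is odd and $G=S_n$.
\end{thm}
\begin{proof}
In each case (C) holds, by Proposition \ref{condition}. Fix $u=16\cdot n!$ and $z\ge4n\cdot n!/\rho(u)$. Then $M=K_2(\zeta_m)$ has degree at most some $D$ depending only on $n$, and $\cC_z$ has density $\delta\ge1/D$.

There are countably many irreducible Artin representations $V$ over $\Q$. Choose a sequence $x_j\to\infty$ along which all the limits
\[
b_V=\lim_{j\to\infty}\frac1{\pi(x_j)}\sum_{p\le x_j,\ P^+(p-1)\le x_j^{1/u}}\chi_V(p)
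\]
exist. By the Chebotarev theorem, any finitely many of the $\chi_V$ are asymptotically orthonormal on the primes. So Bessel's inequality gives $\sum_V|b_V|^2\le1$. Call a nontrivial $V$ exceptional if $|b_V|>\rho(u)/(4D^2)$. There are finitely many exceptional $V$. Let $\Omega_n$ be the compositum of the Galois fields they cut out.

An exceptional $V$ that factors through $\Gal(M/\Q)$ also factors through $\Gal(M\cap\Omega_n/\Q)$. Since $M/E$ is abelian, $M\cap\Omega_n$ is abelian over $E\cap\Omega_n$, which has degree at most $2$. So $V$ has degree $1$ or is induced from a character of a quadratic field. Then $b_V=0$ by Theorem \ref{smooth}, a contradiction.

Thus the indicator of $\cC_z$ is $\delta$ plus a combination of at most $D$ nontrivial, nonexceptional characters, with coefficients at most $1$ in absolute value. Also $b_1=\rho(u)$. Along $x_j$, the primes of $\cC_z$ with $P^+(p-1)\le x_j^{1/u}$ therefore have limiting proportion at least $3\delta\rho(u)/4$. By Lemma \ref{tail}, those outside $\cS_K$ have upper limiting proportion at most $\delta\rho(u)/4$.
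\end{proof}

\begin{cor}
\begin{enumerate}
\item[(a)] For each odd $n$, the set $\cS_K$ has positive upper density for all but finitely many totally real fields $K$ of degree $n$ with group $S_n$.
\item[(b)] Let $G$ be a finite simple group, or a symmetric group other than $S_4$. For all but finitely many totally real Galois fields $K$ with group $G$, the set $\cS_K$ has positive upper density if and only if $U/U^2\cong\F_2[G]$.
\end{enumerate}
\end{cor}
\begin{proof}
Every proper quotient of these groups has order at most $2$. So $[E\cap\Omega_n:\Q]\le2$ unless $E\subseteq\Omega_n$. Apply Theorem \ref{generic} and Proposition \ref{condition}(b).
\end{proof}

\section{Units in cyclic sextic fields}\label{sextic}
\begin{thm}\label{counter}
The cyclic sextic field $K=\Q(\sqrt{13},\cos(2\pi/7))$ has a unit of norm $-1$, but $\cS_K$ is empty. There are infinitely many such sextic fields.
\end{thm}
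\begin{proof}
Let $\omega=2\cos(2\pi/7)$, a unit with minimal polynomial $X^3+X^2-2X-1$, and let $k=\Q(\omega)$. Let $q\equiv1\pmod4$ be a prime that splits in $k$, and suppose that $\omega$ is a nonsquare modulo some prime $\mathfrak q$ above $q$. The prime $q=13$ qualifies: the polynomial takes the value $377=13\cdot29$ at $7$, and $7$ is not a square modulo $13$. Neither $\omega$ nor $-\omega$ is totally positive, so $\omega$ is not a square in $k(\sqrt{-1})$. By the Chebotarev theorem, infinitely many $q$ qualify.

Put $K=k(\sqrt q)$. The fundamental unit of $\Q(\sqrt q)$ has norm $-1$, and its norm from $K$ is $(-1)^3=-1$.

Suppose that $\cS_K$ is nonempty, and let $\tau$ generate $\Gal(K/k)$. By Proposition \ref{condition}(b), $U/U^2$ is free over $\F_2[\tau]$, so each $\tau$-invariant class is a norm. Thus $\omega=\epsilon\,\tau(\epsilon)\,v^2$ with $\epsilon,v\in U$. The prime $\mathfrak q$ ramifies in $K$. So the prime above it has residue field $\F_q$, on which $\tau$ acts trivially. Reducing the equation shows that $\omega$ is a square modulo $\mathfrak q$, a contradiction.
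\end{proof}

\section{Application to ray class fields}\label{ray}
Let $H$ be the Hilbert class field of $K$. For an odd split prime $p$, let $R_p$ be the ray class field of modulus $p\mO_K$. By class field theory, $\Gal(R_p/H)$ is the quotient of $(\mO_K/p\mO_K)^\times$ by the image of $U$. The field $R_p$ contains $H(\zeta_p+\zeta_p^{-1})$, which has degree $(p-1)/2$ over $H$ because $p$ is unramified in $H$. Hence, as in \cite{St},
\[
[R_p:H(\zeta_p+\zeta_p^{-1})]=i(p).
\]
Each of our theorems thus describes ray class fields. For example, Theorems \ref{main} and \ref{counter} give the following.

\begin{thm}
Let $K$ be totally real, and suppose that every irreducible character of $G$ has degree at most $2$. Then $[R_p:H(\zeta_p+\zeta_p^{-1})]$ divides $2^{n-1}$ for a set of split primes of positive lower density. If $K$ is also Galois of $2$-power degree, then $R_p=H(\zeta_p+\zeta_p^{-1})$ for such a set if and only if $K$ has a unit of norm $-1$. For $K=\Q(\sqrt{13},\cos(2\pi/7))$, this equality holds for no odd split prime.
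\end{thm}

\end{document}
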